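\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\hX}{\widehat X}
\newcommand{\vep}{\varepsilon}
\newcommand{\Err}{\mathrm{Err}_T}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{Effective dynamics with a fluctuating diffusion coefficient:\\ a sharp pathwise estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
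\maketitle

\begin{abstract}
The effective dynamics is a closed stochastic differential equation which approximates the motion of a reaction coordinate of a high-dimensional diffusion. When the noise acting on this coordinate depends on the eliminated variables, the known general pathwise error bounds contain a term which does not vanish under scale separation. We remove this term by means of a multiscale coupling. The result covers non-reversible diffusions and nonlinear vector-valued reaction coordinates, provided the effective coefficients are Lipschitz and the effective diffusion is bounded and non-degenerate. For slow-fast systems with bounded noise on the reaction coordinate, the mean-square uniform error is $O(\alpha^{-1}\log^2\alpha)$, where $\alpha$ is the Poincar\'e constant on the level sets. An example shows that no coupling achieves a better rate.
\end{abstract}

\section{Introduction}

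Large molecular systems are usually observed through a few collective variables, and one would like to simulate these variables without the rest of the system. The effective dynamics of Legoll and Leli\`evre~\cite{LL10} is a closed equation designed for this purpose. Its coefficients are conditional expectations under the invariant measure. Its accuracy has been measured on time marginals~\cite{LL10,DLPSS18,HNS20} and on trajectories~\cite{LLO17,LZ19,LLS19}. Estimates of the second kind also control quantities which involve several times, such as correlations and running maxima.

The existing trajectorial estimates work well when the amplitude of the noise on the collective variables is a function of these variables. Otherwise they contain a term which stays of order one, however fast the other degrees of freedom are. In this article we remove that term and find the optimal rate of approximation.

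\subsection{Central question}

Consider a possibly non-reversible diffusion in $\R^d$,
\begin{equation}\label{eq:X}
dX_t=F(X_t)\,dt+\sqrt2\,\Sigma(X_t)\,dW_t,
\end{equation}
with generator $L$ and invariant measure $\mu$, and a coarse-graining map $\xi:\R^d\to\R^m$. Put $A=\Sigma\Sigma^T$ and $a=\nabla\xi\,A\,\nabla\xi^T$. The \emph{projected dynamics} $\hX_t=\xi(X_t)$ satisfies
\begin{equation}\label{eq:proj}
d\hX_t=L\xi(X_t)\,dt+\sqrt2\,a^{1/2}(X_t)\,d\widetilde B_t,\qquad d\widetilde B_t=(a^{-1/2}\nabla\xi\,\Sigma)(X_t)\,dW_t,
\end{equation}
where $\widetilde B$ is a Brownian motion in $\R^m$. The \emph{effective dynamics} is
\begin{equation}\label{eq:eff}
dZ_t=b(Z_t)\,dt+\sqrt2\,\sigma(Z_t)\,dB_t,\quad Z_0=\hX_0,\qquad
b(z)=\E_\mu[L\xi\,|\,\xi=z],\quad \sigma(z)=\E_\mu[a\,|\,\xi=z]^{1/2}.
\end{equation}
For $\xi(x)=x^1$ and $B=\widetilde B$, Legoll, Leli\`evre and Sharma~\cite[Theorem 3.4]{LLS19} proved that
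\begin{equation}\label{eq:old}
\E\Big[\sup_{t\in[0,T]}|\hX_t-Z_t|^2\Big]\le C\Big(\frac{\kappa^2}{\alpha^2}+\frac{\lambda^2}{\alpha}\Big).
\end{equation}
Here $\alpha$ is a Poincar\'e constant on the level sets of $\xi$, and $\kappa$ and $\lambda$ are the $L^2$ norms of the gradients of $L\xi$ and $a^{1/2}$ along these sets. They point out that their method does not give the factor $\alpha^{-2}$ in the second term \cite[Remark 3.11]{LLS19}.

This matters in the \emph{slow-fast regime}, where the motion along the level sets is accelerated. There $\alpha$, $\kappa^2$ and $\lambda^2$ grow at the same rate, so $\lambda^2/\alpha$ does not tend to zero. For $B=\widetilde B$ the error itself need not tend to zero (Remark~\ref{rem:sync}). However, the law of $Z$ does not depend on the choice of $B$. Our question is therefore: \emph{how close are the two trajectories when $B$ is chosen in the best possible way?}

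\subsection{Main results}

Let $\Err$ be the infimum of the left hand side of~\eqref{eq:old} over all Brownian motions $B$ which are independent of $X_0$ and are defined on an extension of the probability space. It bounds the squared Wasserstein distance between the laws of $\hX$ and $Z$ on $C([0,T];\R^m)$ with the uniform norm. Let $g=a^{1/2}-\sigma\circ\xi$ be the fluctuation of the noise amplitude. Theorem~\ref{thm:main} states that, for every $\omega>0$,
\begin{equation}\label{eq:main}
\Err\le C\bigg(\frac{\kappa^2}{\alpha^2}+\frac{\omega^2(1+\omega)^4}{\alpha}\log^2\Big(2+\frac{\alpha}{\omega^2}\Big)+\int_{\{|g|>\omega\}}|g|^2\,d\mu\bigg).
\end{equation}
Letting $\omega\to0$ gives back the right hand side of~\eqref{eq:old}. Other choices of $\omega$ give (Corollary~\ref{cor:main})
\begin{align*}
\text{(bounded $g$)}\qquad&\Err\le C\Big(\frac{\kappa^2}{\alpha^2}+\frac{\log^2(2+\alpha)}{\alpha}\Big),\\
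\text{(Lipschitz $a^{1/2}$)}\qquad&\Err\le C\Big(\frac{\kappa^2}{\alpha^2}+\frac{\Lambda^2}{\alpha^2}\log^8(2+\alpha)\Big).
\end{align*}
In the second line $\Lambda$ is the uniform counterpart of $\lambda$, with $1\le\Lambda^2=O(\alpha)$. This is the missing factor $\alpha^{-2}$, up to logarithms. The first line is optimal in the slow-fast regime, including the power of the logarithm (Theorem~\ref{thm:lower}). See Table~\ref{tab}.

Compared with~\cite[Theorem 3.4]{LLS19}, we make two additional assumptions: $\sigma$ is bounded above and below, and $L\xi\in L^2(\mu)$. On the other hand, $\xi$ may be nonlinear and vector-valued.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
&\textbf{Coupling}&\textbf{Mean-square uniform error}\\
\hline
\cite[Theorem 3.4]{LLS19}, \cite[Theorem 1]{LZ19}&$B=\widetilde B$&$O(1)$\\
\cite[Remarks 3.12--3.13]{LLS19}&time change ($m=1$, $\sigma$ constant)&$O(\alpha^{-\gamma/2})$ for all $\gamma<1$\\
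Theorem~\ref{thm:main}&multiscale&$O(\alpha^{-1}\log^2\alpha)$\\
Theorem~\ref{thm:lower} (an example)&any&at least $c\,\alpha^{-1}\log^2\alpha$\\
\hline
\end{tabular}
\caption{Error estimates as $\alpha\to\infty$, when $\kappa^2,\lambda^2=O(\alpha)$ and $g$ is bounded.}\label{tab}
\end{table}

\subsection{Central ingredients of the proof}

Suppose that $g$ is bounded, and let $\vep$ be of order $1/\alpha$. By the Poincar\'e inequality, the quadratic variation of $\hX$ over a window of length $\delta$ differs from its effective value by about $\sqrt{\vep\delta}$. A time change turns this into a path error of about $\vep^{1/4}$ at $\delta=1$. We reach $\sqrt\vep\log(1/\vep)$ in two steps.

First, we replace the martingale part of $\hX$ by a conditionally Gaussian noise whose covariance is the one observed slightly earlier. We expand the integrated covariance in hat functions of all dyadic widths. The delays are chosen so that the coefficient of each hat is known well before its support begins.

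Second, we remove the hats, from the narrowest to the widest. A hat moves an amount $\sqrt{\vep\delta}$ of covariance between the two halves of its support, and keeps the total fixed. Since this amount is known in advance, the hat can be removed by rotating the Gaussian variables, \emph{without changing the noise path at the ends of the support}. Inside the support the path moves by about $\sqrt{\vep\delta}/\sqrt\delta=\sqrt\vep$, whatever the width, and there are $\log(1/\vep)$ widths. The effects of successive rotations on the solution of the equation are almost martingale differences. For this reason Lipschitz coefficients suffice in every dimension.

\subsection{Comparison with other works and outline of the article}

\begin{enumerate}[wide=0pt]
\item \emph{Effective dynamics.} The closest works are~\cite{LLS19} and~\cite{LZ19}. The latter proves~\eqref{eq:old} for reversible systems and nonlinear vector-valued $\xi$. The time change in~\cite[Remark 3.12]{LLS19} is a first attempt at a better coupling. It is restricted to $m=1$, and leaves terms independent of $\alpha$ unless $\sigma$ is constant. In~\cite{HNS20} one finds estimates on time marginals for non-reversible systems, and a bound in path space which does not vanish under scale separation. The paper~\cite{DHO25} compares effective and averaged equations, but does not treat pathwise errors.

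\item \emph{Averaging and strong approximation.} Strong convergence in the averaging principle is known to fail when the slow noise depends on the fast variable~\cite{Liu10}. Rates are available for time marginals~\cite{RSX19}. In a different scaling, Kifer~\cite{Kif20} couples a slow motion with its limiting diffusion at an unspecified polynomial rate. Our rate is that of Koml\'os, Major and Tusn\'ady~\cite{KMT75} for random walks; see~\cite{Zai98} for independent vectors and~\cite{BLW14} for dependent sequences. Couplings which are not adapted have also been used for numerical schemes~\cite{AJK14,Dav14}. We know of no earlier result giving this rate for~\eqref{eq:proj}.

\item \emph{Borrowed ideas.} The drift is treated as in~\cite{LLO17,LLS19}. Lemma~\ref{lem:exp} is a conditional version of the Feynman--Kac bounds of~\cite{Wu00,CG08}. Completing a martingale by a Gaussian vector which carries the unused covariance, as in Lemma~\ref{lem:fine}, is a known device~\cite{Rol18,EMZ20}, and a backward coupling of this type appears in~\cite[Proposition 3.1]{SS26}. Working scale by scale goes back to~\cite{KMT75}, and the lower bound is an Erd\H os--R\'enyi argument~\cite{ER70}. To our knowledge, the delayed expansion and its removal by rotations are new.
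\end{enumerate}

Section~\ref{sec:upper} contains the upper bound and Section~\ref{sec:lower} the lower bound.

\section{Non-conservative drift and fluctuating diffusion matrix}\label{sec:upper}

\subsection{Setup of the system}

\begin{assume}
The following conditions hold in all of this section.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} (Dynamics). $F$ and $\Sigma$ are smooth and Lipschitz, $A(x)$ is positive definite for all $x$, and~\eqref{eq:X} has an invariant probability measure $\mu$. Its density, also written $\mu$, is then smooth and positive.
\item\label{A2} (Coarse-graining map). $\xi$ is smooth and onto, $\nabla\xi(x)\in\R^{m\times d}$ has rank $m$ for all $x$, $L\xi\in L^2(\mu)$ and $a\in L^1(\mu)$.
\end{enumerate}
\end{assume}

We write $\mu_z=\mu(\cdot\,|\,\xi=z)$ and $\overline u=\E_\mu[u\,|\,\xi]$. The symbol $|\cdot|$ denotes the Euclidean or the operator norm, and $|v|_A^2=v^TAv$. As in~\cite{LZ19}, gradients along the level sets are defined through the $A$-orthogonal projection $\Pi=\Id-\nabla\xi^Ta^{-1}\nabla\xi A$. In particular $|\Pi v|_A\le|v|_A$. We set
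\[
\kappa^2=\sum_i\int|\Pi\nabla(L\xi_i)|_A^2\,d\mu,\qquad
\lambda^2=\sum_{i,j}\int|\Pi\nabla(a^{1/2})_{ij}|_A^2\,d\mu,
\]
\[
f=L\xi-b\circ\xi,\qquad g=a^{1/2}-\sigma\circ\xi .
\]
For $\xi(x)=x^1$ these are the objects of~\cite[Section 3]{LLS19}. Finally, $(\F_t)$ is the filtration generated by $X_0$ and $W$, with $\F_t=\F_0$ for $t<0$.

\subsection{Main result}

\begin{thm}\label{thm:main}
Suppose that \ref{A1}--\ref{A2} hold, together with the following.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $X_0\sim\mu$.
\item\label{B2} For almost every $z$ and every smooth $u\in L^2(\mu_z)$,
$\ \mathrm{Var}_{\mu_z}(u)\le\alpha^{-1}\int|\Pi\nabla u|_A^2\,d\mu_z$.
\item\label{B3} $b$ and $\sigma$ are Lipschitz, with constants $L_b$ and $L_\sigma$.
\item\label{B4} $\kappa<\infty$.
\item\label{B5} $\sigma_-\Id\le\sigma(z)\le\sigma_+\Id$ for all $z$, where $0<\sigma_-\le\sigma_+<\infty$.
\end{enumerate}
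Let $T>0$ and $\omega>0$. On an extension of the probability space there is a Brownian motion $B$, independent of $X_0$, such that the solution of~\eqref{eq:eff} satisfies
\[
\E\Big[\sup_{t\in[0,T]}|\hX_t-Z_t|^2\Big]\le C\bigg(\frac{\kappa^2}{\alpha^2}+\frac{\omega^2(1+\omega)^4}{\alpha}\log^2\Big(2+\frac{\alpha}{\omega^2}\Big)+\int_{\{|g|>\omega\}}|g|^2\,d\mu\bigg).
\]
The constant $C$ depends only on $T$, $m$, $L_b$, $L_\sigma$, $\sigma_\pm$ and an upper bound for $\|b\circ\xi\|_{L^2(\mu)}$. In particular it does not depend on $d$, $\alpha$, $\kappa$ or $\omega$.
\end{thm}

The proof is given in Section~\ref{sec:proof}. We first draw some consequences.

\begin{cor}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}, the following hold. In (b) and (c) the constant may also depend on $K$.
\begin{enumerate}[label=(\alph*)]
\item $\Err\le C(\kappa^2/\alpha^2+\lambda^2/\alpha)$.
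\item If $|g|\le K$, then $\Err\le C\big(\kappa^2/\alpha^2+\alpha^{-1}\log^2(2+\alpha)\big)$.
\item If $|\Pi\nabla(a^{1/2})_{ij}|_A\le\Lambda$ everywhere for all $i,j$, where $1\le\Lambda^2\le K\alpha$, then
\[
\Err\le C\alpha^{-2}\big(\kappa^2+\Lambda^2\log^8(2+\alpha)\big).
\]
\end{enumerate}
\end{cor}

\begin{proof}
For (b), take $\omega=K$. For the other two statements, put $\rho=a^{1/2}$. Positive matrices satisfy $|S-S'|^2\le|S^2-S'^2|$, and therefore
\begin{equation}\label{eq:mean}
|\sigma\circ\xi-\overline\rho|^2\le\big|\overline{\rho^2}-\overline\rho^{\,2}\big|\le\sum_{i,j}\overline{(\rho_{ij}-\overline\rho_{ij})^2}.
\end{equation}
With \ref{B2} this gives $\int|g|^2d\mu\le4\lambda^2/\alpha$, and (a) follows as $\omega\to0$.

In case (c), the Poincar\'e inequality implies exponential concentration \cite[Section 4.4]{BGL14}: there are universal constants $C,c>0$ such that $\mu_z(|\rho_{ij}-\overline\rho_{ij}|>x\Lambda/\sqrt\alpha)\le Ce^{-cx}$. By~\eqref{eq:mean}, the same bound holds for $|g|$ with constants depending on $m$. Take $\omega=K_0\Lambda\alpha^{-1/2}\log(2+\alpha)$. For $K_0$ large, the last term in~\eqref{eq:main} is at most $C\Lambda^2/\alpha^2$. The second term is at most $C\Lambda^2\alpha^{-2}\log^8(2+\alpha)$.
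\end{proof}

\begin{rem}
Under \ref{B5} we always have $g\in L^2(\mu)$. Hence, if $\mu$, $\xi$, $b$, $\sigma$ and $g$ are fixed while $\alpha\to\infty$ and $\kappa/\alpha\to0$, then $\Err\to0$ without any further moment assumption. We do not claim that the power of the logarithm in (c) is optimal.
\end{rem}

\begin{rem}
If the law of $X_0$ has a density at most $K$ with respect to $\mu$, the estimate holds with $C$ replaced by $KC$. Indeed, one can reweight the coupling by this density, and $B$ remains a Brownian motion independent of $X_0$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has four steps:
\begin{itemize}
\item We estimate time integrals of functions with zero conditional mean (Lemmas~\ref{lem:drift} and~\ref{lem:exp}).
\item We compare $\hX$ with an Euler scheme driven by conditionally Gaussian noise (Lemma~\ref{lem:fine}).
\item We show how to move covariance inside blocks of a given length (Lemma~\ref{lem:pass}).
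\item We do this at all dyadic scales, until the noise is Brownian.
\end{itemize}
From now on $\|\cdot\|_p$ is the norm in $L^p(\P)$, and $C$ denotes constants with the dependence stated in the theorem. We write $s=\sqrt2\,\sigma$. Integrating \ref{B2} in $z$ gives, for smooth $u\in L^2(\mu)$,
\begin{equation}\label{eq:PI}
\|u-\overline u\|_{L^2(\mu)}^2\le\frac1\alpha\int|\Pi\nabla u|_A^2\,d\mu\le\frac1\alpha\int|\nabla u|_A^2\,d\mu .
\end{equation}

\begin{lem}\label{lem:drift}
We have $\displaystyle\E\Big[\sup_{t\le T}\Big|\int_0^tf(X_r)\,dr\Big|^2\Big]\le\frac{27}2\,T\,\frac{\kappa^2}{\alpha^2}$.
\end{lem}

\begin{proof}
We use \cite[Lemma 3.7]{LLS19}, which comes from the forward-backward martingale method of Lyons and Zhang. It states that, under \ref{A1} and \ref{B1}, every smooth vector field $\Phi$ with $|\Phi|_A\in L^2(\mu)$ satisfies
\[
\E\Big[\sup_{t\le T}\Big|\int_0^t\big(\mu^{-1}\mathrm{div}(\mu A\Phi)\big)(X_r)\,dr\Big|^2\Big]\le\frac{27}2T\int|\Phi|_A^2\,d\mu .
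\]
Let $H^1=\{v\in L^2(\mu):|\nabla v|_A\in L^2(\mu)\}$. For $\eta>0$ and $\psi\in L^2(\mu)$, let $w\in H^1$ solve
\[
\eta\int wv\,d\mu+\int\nabla w\cdot A\nabla v\,d\mu=\int\psi v\,d\mu\qquad\text{for all }v\in H^1.
\]
If $\psi$ is smooth, so is $w$. Then $w$ satisfies~\eqref{eq:PI}, and the choice $\Phi=\nabla w$ gives
\[
\E\Big[\sup_{t\le T}\Big|\int_0^t(\psi-\eta w)(X_r)\,dr\Big|^2\Big]\le\frac{27}2T\int|\nabla w|_A^2\,d\mu .
\]
The map $\psi\mapsto w$ is continuous from $L^2(\mu)$ to $H^1$ and $X$ is stationary. Hence both inequalities extend to all $\psi\in L^2(\mu)$.

Take $\psi=f_i$ and $v=w$. Since $\overline{f_i}=0$, we have $\int f_iw\,d\mu=\int f_i(w-\overline w)\,d\mu$. By~\eqref{eq:PI}, both $\int|\nabla w|_A^2\,d\mu$ and $\eta\|w\|^2_{L^2(\mu)}$ are then at most $\|f_i\|_{L^2(\mu)}^2/\alpha$. Let $\eta\to0$ and sum over $i$. The result follows because $\sum_i\|f_i\|^2_{L^2(\mu)}\le\kappa^2/\alpha$, again by~\eqref{eq:PI}.
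\end{proof}

\begin{lem}\label{lem:exp}
Let $\psi:\R^d\to\R$ be bounded and measurable, with $\overline\psi=0$. For every compactly supported step function $\varphi$ on $[0,\infty)$,
\[
\E\exp\Big(\int_0^\infty\varphi(t)\psi(X_t)\,dt\Big)\le\exp\Big(\frac{\|\psi\|_\infty^2}{\alpha}\int_0^\infty\varphi(t)^2\,dt\Big).
\]
\end{lem}

\begin{proof}
In this proof $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$, and $L$ is the generator in that space. The functions $u=(1-L)^{-1}v$ with $v\in C_c^\infty$ form a core. They are bounded and continuous. By the strong Markov property they solve the Dirichlet problem for $u-Lu=v$ on every ball, so they are smooth.

For such $u$, the local martingale $u(X_t)-u(X_0)-\int_0^tLu(X_r)\,dr$ is bounded on finite intervals. It\^o's formula for $u(X_t)^2$ and stationarity therefore give $-\langle u,Lu\rangle=\int|\nabla u|_A^2\,d\mu$. By~\eqref{eq:PI}, we obtain $-\langle u,Lu\rangle\ge\alpha\|u-\overline u\|^2$ on the core, and hence on the domain of $L$.

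Since $\langle\psi\overline u,\overline u\rangle=0$, we have
\[
|\langle\psi u,u\rangle|=|\langle\psi(u+\overline u),u-\overline u\rangle|\le2\|\psi\|_\infty\|u\|\,\|u-\overline u\|.
\]
Thus $\langle(L+\theta\psi)u,u\rangle\le\theta^2\|\psi\|_\infty^2\|u\|^2/\alpha$ for all $\theta\in\R$. The Feynman--Kac semigroup generated by $L+\theta\psi$ therefore has norm at most $\exp(t\theta^2\|\psi\|_\infty^2/\alpha)$ at time $t$. The claim follows by composing these semigroups over the steps of $\varphi$.
\end{proof}

We now discard the large values of $g$. Put
\[
\vep=\frac{\omega^2(1+\omega)^2}{\alpha},\qquad
\Theta=\frac\kappa\alpha+\Big(\int_{\{|g|>\omega\}}|g|^2\,d\mu\Big)^{1/2}.
\]
Let $a_\omega=a$ on $\{|g|\le\omega\}$ and $a_\omega=\sigma^2\circ\xi$ elsewhere. Then~\eqref{eq:proj} reads
\begin{equation}\label{eq:dec}
\hX_t=\hX_0+\int_0^tb(\hX_r)\,dr+M_t+\Xi_t,\qquad M_t=\sqrt2\int_0^ta_\omega^{1/2}(X_r)\,d\widetilde B_r,
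\end{equation}
where $\Xi_t=\int_0^tf(X_r)\,dr+\sqrt2\int_0^t(g\mathbf 1_{|g|>\omega})(X_r)\,d\widetilde B_r$. Lemma~\ref{lem:drift} and Doob's inequality give $\|\sup_{t\le T}|\Xi_t|\|_2\le C\Theta$.

With $\sigma$ evaluated at $\xi$, write
\[
\sigma^{-1}a_\omega\sigma^{-1}=\Id+h+h',\qquad h=\sigma^{-1}(a_\omega-\overline{a_\omega})\sigma^{-1},\qquad h'=\sigma^{-1}(\overline{a_\omega}-\sigma^2)\sigma^{-1}.
\]
These matrices satisfy
\begin{equation}\label{eq:h}
\overline h=0,\qquad|h|\le C\omega(1+\omega),\qquad|h'|\le1,\qquad\|h'\|_{L^2(\mu)}\le C\Theta .
\end{equation}
The bound on $h$ follows from $a-\sigma^2=g\sigma+\sigma g+g^2$. The bound $|h'|\le1$ follows from $0\le\overline{a_\omega}\le2\sigma^2$. For the last bound, let $v=\E_\mu[|g|^2\mathbf 1_{|g|>\omega}\,|\,\xi]$. Since $\overline{a_\omega}-\sigma^2=-\E_\mu[(a-\sigma^2)\mathbf 1_{|g|>\omega}\,|\,\xi]$, we have $|h'|\le\min\{1,C(\sqrt v+v)\}$, and so $|h'|^2\le Cv$.

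Set $H(t)=\int_0^th(X_r)\,dr$ for $t\ge0$, and $H(t)=0$ for $t<0$. Let $n\ge1$ be an integer to be chosen later, and put $N=2^n$, $\tau=T/N$ and $t_i=i\tau$.

\begin{defi}
A \emph{frame} consists of a filtration $(\G_i)_{0\le i\le2N}$ with $\F_0\subset\G_0$, and of standard Gaussian vectors $(\gamma_i)_{0\le i<2N}$ in $\R^m$, such that $\gamma_i$ is $\G_{i+1}$-measurable and independent of $\G_i$. A \emph{schedule} for this frame is a sequence of symmetric $\G_i$-measurable matrices $Q_i$ with $\frac12\Id\le Q_i\le\frac32\Id$. The associated \emph{noise path} $Y$ and \emph{scheme} $z$ are
\[
y_i=\sqrt\tau\,Q_i^{1/2}\gamma_i,\qquad Y_i=\sum_{j<i}y_j,\qquad z_0=\hX_0,\qquad z_{i+1}=z_i+\tau b(z_i)+s(z_i)y_i .
\]
\end{defi}

Doob's inequality and the discrete Gronwall lemma give two standard facts. First, $\|b(z_i)\|_2\le C$ for all $i$. Second, if $\tilde z$ is adapted to $(\G_i)$ and $\tilde z_i=z_0+\sum_{j<i}\big(\tau b(\tilde z_j)+s(\tilde z_j)y_j\big)+r_i$ for $i\le N$, then
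\begin{equation}\label{eq:stab}
\Big\|\max_{i\le N}|\tilde z_i-z_i|\Big\|_2\le C\Big\|\max_{i\le N}|r_i|\Big\|_2 .
\end{equation}

\begin{lem}[Gaussian noise with delayed covariance]\label{lem:fine}
Let $Q_i$, $0\le i<2N$, be symmetric $\F_{t_i\wedge T}$-measurable matrices between $\frac12\Id$ and $\frac32\Id$. Let $\Omega_0$ be an event on which
\begin{equation}\label{eq:delay}
Q_i=\Id+\tau^{-1}\big(H(t_{i-7})-H(t_{i-8})\big)\qquad\text{for all }i<N.
\end{equation}
On an extension of the probability space there is a frame with $\F_{t_i\wedge T}\subset\G_i$, whose scheme satisfies
\[
\Big\|\max_{i\le N}|\hX_{t_i}-z_i|\Big\|_2\le C\Big(\Theta+(1+\omega)\big(\sqrt{n\tau}+\P(\Omega_0^c)^{1/2}\big)\Big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: construction.} Let $q_t=\Id+(h+h')(X_t)\ge0$ for $t\ge0$. For $t<0$, let $q_t=\Id$ and $\hX_t=\hX_0$. Put $v=2(\sigma_++\omega)^2$, $s_i=s(\hX_{t_i})$ and
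\[
V_i=\int_{t_i}^{t_{i+1}}s(\hX_t)\,q_t\,s(\hX_t)\,dt,\qquad
P_i=9v\tau\Id-\sum_{j=i-8}^{i-1}V_j,\qquad
\Gamma_i=s_i\big(s_i^{-1}V_{i-8}s_i^{-1}\big)^{1/2}.
\]
For $i\ge0$, $V_i$ is the increment of the bracket of $M$ on $[t_i,t_{i+1}]$. For all $i$ we have $0\le V_i\le v\tau\Id$, so $v\tau\Id\le P_i\le9v\tau\Id$. The $m\times2m$ matrix $\Upsilon_i=(P_i^{1/2},\Gamma_i)$ is $\F_{t_i}$-measurable, and
\[
R_i:=\Upsilon_i\Upsilon_i^T=P_i+V_{i-8}=P_{i+1}+V_i .
\]
Take independent standard Gaussian vectors $\rho_0,\dots,\rho_{N-1}\in\R^{2m}$ and $\nu_N\in\R^m$, independent of $\F_T$. For $i=N-1,\dots,0$, define successively
\[
S_i=M_{t_{i+1}}-M_{t_i}+P_{i+1}^{1/2}\nu_{i+1},\qquad
\binom{\nu_i}{\gamma_i}=\Upsilon_i^TR_i^{-1}S_i+\big(\Id-\Upsilon_i^TR_i^{-1}\Upsilon_i\big)\rho_i .
\]
Multiplying the second identity by $\Upsilon_i$, and writing $G_i=P_i^{1/2}\nu_i$, we obtain
\begin{equation}\label{eq:tele}
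M_{t_{i+1}}-M_{t_i}=\Gamma_i\gamma_i+G_i-G_{i+1}.
\end{equation}

Let $\mathcal H_i$ be generated by $\F_{t_i}$ and $\rho_0,\dots,\rho_{i-1}$. We show by backward induction that $(\nu_i,\gamma_i)$ is standard Gaussian and independent of $\mathcal H_i$. Suppose that $\nu_{i+1}$ is standard Gaussian and independent of $\mathcal H_{i+1}$, which is true for $i=N-1$. For $\theta\in\R^m$,
\[
\E\big[e^{\mathrm i\theta\cdot S_i}\,\big|\,\mathcal H_{i+1}\big]
=\exp\Big(\mathrm i\theta\cdot(M_{t_{i+1}}-M_{t_i})+\tfrac12\theta^TV_i\theta\Big)\exp\Big(-\tfrac12\theta^TR_i\theta\Big).
\]
The first factor is the terminal value of a bounded exponential martingale. Its conditional mean given $\mathcal H_i$ and $\rho_i$ is $1$. Thus, given $\mathcal H_i$, the vector $S_i$ has law $\mathcal N(0,R_i)$ and is independent of $\rho_i$. Since $\Upsilon_i^TR_i^{-1}\Upsilon_i$ is an orthogonal projection, this completes the induction.

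Let $\G_i$ be generated by $\mathcal H_i$ and $\nu_i$. Then $\gamma_i$ is independent of $\G_i$, and $(\nu_i,\gamma_i)$ is $\G_{i+1}$-measurable. In particular $\G_i\subset\G_{i+1}$. We continue beyond $N$ with new independent Gaussian vectors, and obtain a frame.

\emph{Step 2: estimate.} Let $\Delta=\sup\{|\hX_t-\hX_{t'}|:t,t'\in[0,T],\ |t-t'|\le8\tau\}$. Gaussian tail bounds for $\nu_i$, and for the oscillation of $M$ on each of the $2^n$ time steps, give together with~\eqref{eq:dec}
\begin{equation}\label{eq:mod}
\Big\|\max_{i\le N}|G_i|\Big\|_2+\|\Delta\|_2\le C\big(\Theta+(1+\omega)\sqrt{n\tau}\big).
\end{equation}
Here the drift contributes at most $(8\tau\int_0^T|b(\hX_t)|^2dt)^{1/2}$ to $\Delta$.

Let $I_i=[t_{i-8},t_{i-7}]$ and $\eta_i=\tau^{-1}\int_{I_i\cap[0,T]}|h'(X_t)|\,dt$. By~\eqref{eq:h}, we have $\eta_i\le1$ and $\|\eta_i\|_2\le C\Theta$. On $\Omega_0$, the average of $q$ over $I_i$ is within $\eta_i$ of $Q_i$, so that $\int_{I_i}\tr q_t\,dt\le C\tau$. On $I_i$ the matrix $s_i^{-1}s(\hX_t)$ is bounded and within $C\Delta$ of $\Id$. Hence, on $\Omega_0$,
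\[
\big|\tau^{-1}s_i^{-1}V_{i-8}s_i^{-1}-Q_i\big|\le C\Delta+\eta_i .
\]
For $S\ge0$ and $Q\ge\frac12\Id$ we have $|S^{1/2}-Q^{1/2}|\le C|S-Q|$. Using the bound on $V_{i-8}$ outside $\Omega_0$, we conclude that
\begin{equation}\label{eq:Gamma}
\big|\Gamma_i-\sqrt\tau\,s_iQ_i^{1/2}\big|\le C\sqrt\tau\,\big(\Delta+\eta_i+(1+\omega)\mathbf 1_{\Omega_0^c}\big).
\end{equation}
By~\eqref{eq:dec} and~\eqref{eq:tele}, we may apply~\eqref{eq:stab} to $\tilde z_i=\hX_{t_i}$, with
\[
r_i=\Xi_{t_i}+G_0-G_i+\sum_{j<i}\int_{t_j}^{t_{j+1}}\big(b(\hX_t)-b(\hX_{t_j})\big)dt+\sum_{j<i}\big(\Gamma_j-\sqrt\tau\,s_jQ_j^{1/2}\big)\gamma_j .
\]
The last sum is a $(\G_i)$-martingale. Doob's inequality, \eqref{eq:mod} and~\eqref{eq:Gamma} give the result.
\end{proof}

The next lemma is the main step. Fix an integer $1\le p\le N/2$ and put $\delta=p\tau$. A \emph{block} is a set $J=\{l,\dots,l+2p\}$ with $0\le l<N$. Its first half consists of the steps $l\le i<l+p$, and its second half of the steps $l+p\le i<l+2p$. We write $\osc_JY=\max_{i,j\in J}|Y_i-Y_j|$.

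\begin{lem}[Moving covariance inside blocks]\label{lem:pass}
Consider a frame, a schedule $Q$, and a deterministic family of blocks which meet at most at their endpoints. Suppose that on each block $J$ the schedule takes a single value $Q_J^1$ on the first half and a single value $Q_J^2$ on the second half. Let $D_J$ be a symmetric matrix, and suppose that $Q^1_J$, $Q_J^2$ and $D_J$ are $\G_l$-measurable. Define $Q'$ by replacing the two values with $Q_J^1-D_J$ and $Q_J^2+D_J$, and suppose that $\frac12\Id\le Q'_i\le\frac32\Id$.

Then there is a frame $(\G',\gamma')$ for which $Q'$ is a schedule, and whose noise path $Y'$ and scheme $z'$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\G_{(i-2p)\vee0}\subset\G'_i$ for all $i$.
\item $Y'_i=Y_i$ unless $i$ is interior to a block $J$. In that case $|Y_i'-Y_i|\le C_*|D_J|\osc_JY$, where $C_*$ depends only on $m$.
\item $|z_i'-z_i|\le\sqrt2\,\sigma_+|Y_i'-Y_i|+\mathcal R$ for all $i\le N$, where $\mathcal R$ is a random variable with
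\[
\E\mathcal R^2\le C\delta\max_J\big(\E|D_J|^2+\delta\|D_J\|_\infty^2\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
In Steps 1 and 2 we fix a block, drop the subscript $J$ and condition on $\G_l$. Thus $Q^1$, $Q^2$, $D$ and $z_l$ are constants, and all norms are conditional. A dot denotes the derivative in $\theta$.

\emph{Step 1: the rotation.} For $\theta\in[0,1]$, set $Q_\theta^1=Q^1-\theta D$, $Q_\theta^2=Q^2+\theta D$ and
\[
\iota_\theta=\begin{pmatrix}(Q^1_\theta)^{1/2}\\(Q^2_\theta)^{1/2}\end{pmatrix}(Q^1+Q^2)^{-1/2}\in\R^{2m\times m},\qquad
\mathsf A_\theta=\dot\iota_\theta\iota_\theta^T-\iota_\theta\dot\iota_\theta^T+\iota_\theta\dot\iota_\theta^T\iota_\theta\iota_\theta^T .
\]
Since $\iota_\theta^T\iota_\theta=\Id$, the matrix $\mathsf A_\theta$ is antisymmetric and $\mathsf A_\theta\iota_\theta=\dot\iota_\theta$. Moreover $|\mathsf A_\theta|\le C|D|$. The solution of $\dot O_\theta=\mathsf A_\theta O_\theta$ with $O_0=\Id$ is therefore orthogonal, and satisfies $O_\theta\iota_0=\iota_\theta$ and $|O_1-\Id|\le C|D|$.

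Let $e(i)\in\{1,2\}$ be the half which contains step $i$. Define $u=(u^1,u^2)\in\R^{2m}$ by $u^e=p^{-1/2}\sum_{e(i)=e}\gamma_i$, and put
\[
u_\theta=O_\theta u,\qquad\gamma_i^\theta=\gamma_i+p^{-1/2}(u_\theta-u)^{e(i)},\qquad y_i^\theta=\sqrt\tau\,\big(Q_\theta^{e(i)}\big)^{1/2}\gamma_i^\theta .
\]
The map $\gamma\mapsto\gamma^\theta$ rotates the component $u$ and fixes its orthogonal complement. So, for each $\theta$, the $\gamma_i^\theta$ are independent standard Gaussian vectors. The total increment over the block is
\[
\sum_iy_i^\theta=\sqrt\delta\,(Q^1+Q^2)^{1/2}\iota_\theta^Tu_\theta=\sqrt\delta\,(Q^1+Q^2)^{1/2}\iota_0^Tu,
\]
which does not depend on $\theta$.

Let $\gamma_i'=\gamma_i^1$ for the steps of the block. For $l<i<l+2p$, let $\G_i'$ be generated by $\G_l$ and $\gamma'_l,\dots,\gamma'_{i-1}$. Do this in every block and change nothing else. The new vectors of a block are $\G_{l+2p}$-measurable, so $(\G',\gamma')$ is a frame. The sequence $Q'$ is a schedule for it, and (i) holds. Finally, for $e=e(i)$,
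\[
y_i'-y_i=\big((Q_1^e)^{1/2}(Q^e)^{-1/2}-\Id\big)y_i+\frac{\sqrt\delta}{p}\,(Q_1^e)^{1/2}(u_1-u)^e .
\]
The increment of $Y$ over the half $e$ is $\sqrt\delta\,(Q^e)^{1/2}u^e$, so $\sqrt\delta\,|u|\le C\osc_JY$. Summing over the steps proves (ii).

\emph{Step 2: the error on one block.} Let $x^\theta$ be the Euler scheme on $J$ which starts from $z_l$ and is driven by $y^\theta$. Thus $x^0=z$ on $J$. Put $\Psi=1+\sqrt\delta\,|b(z_l)|$. We claim that
\begin{equation}\label{eq:local}
\Big\|\max_{i\in J}\big|x_i^1-x_i^0-s(z_l)(Y_i'-Y_i)\big|\Big\|_2\le C|D|\,\delta\,\Psi .
\end{equation}
By mollification and Fatou's lemma, we may assume that $b$ and $s$ are smooth. Fix $\theta$ and omit it from the notation for $x$ and $y$. We have
\[
\dot y_i=\mathsf E^{e(i)}y_i+p^{-1}w^{e(i)},\qquad
\mathsf E^e=\Big(\frac d{d\theta}(Q_\theta^e)^{1/2}\Big)(Q_\theta^e)^{-1/2},\qquad
w^e=\sqrt\delta\,(Q^e_\theta)^{1/2}(\mathsf A_\theta u_\theta)^e .
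\]
The matrices $\mathsf E^e$ are constant, with $|\mathsf E^e|\le C|D|$. The vectors $w^e$ depend on the whole block, and $\|w^e\|_4\le C|D|\sqrt\delta$.

For a sequence $r$ indexed by $J$, let $v=\mathcal Tr$ solve the linear recursion
\[
v_i=r_i+\sum_{l\le j<i}\big(\tau\,b'(x_j)v_j+(s'(x_j)v_j)\,y_j\big),
\]
where $b'$ and $s'$ are the differentials of $b$ and $s$. For matrix-valued $r$ we apply $\mathcal T$ to each column. Differentiating the scheme and using linearity, we find
\[
\dot x=\mathcal Tr^0+\sum_{e=1,2}(\mathcal Tr^e)\,w^e,\qquad
r^0_i=\sum_{l\le j<i}s(x_j)\mathsf E^{e(j)}y_j,\qquad
r^e_i=\frac1p\sum_{l\le j<i,\ e(j)=e}s(x_j).
\]
The anticipating vectors $w^e$ now appear only as outer factors: $x$, $r^0$, $r^1$ and $r^2$ are adapted to the filtration generated by $\gamma^\theta$.

Write $[r]=\|\max_{i\in J}|r_i|\|_4$. The Burkholder--Davis--Gundy and Gronwall inequalities give
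\[
[\mathcal Tr-r]\le C\sqrt\delta\,[r]\ \text{ for adapted }r,\qquad
[x-z_l]\le C\sqrt\delta\,\Psi,\qquad
[r^0]\le C|D|\sqrt\delta,\qquad[r^e]\le C .
\]
Let $\hat r^0$ and $\hat r^e$ be defined like $r^0$ and $r^e$, with $s(z_l)$ in place of $s(x_j)$. Since $s$ is Lipschitz, the same inequalities yield
\[
[\mathcal Tr^0-\hat r^0]\le C|D|\delta\Psi,\qquad[\mathcal Tr^e-\hat r^e]\le C\sqrt\delta\,\Psi .
\]
Now $\hat r_i^0+\sum_e\hat r_i^ew^e=s(z_l)\sum_{l\le j<i}\dot y_j$. By H\"older's inequality,
\[
\Big\|\max_{i\in J}\Big|\dot x_i-s(z_l)\sum_{l\le j<i}\dot y_j\Big|\Big\|_2\le C|D|\delta\Psi .
\]
Integrating over $\theta\in[0,1]$ proves~\eqref{eq:local}.

Let $\ell_J=x^1_{l+2p}-x^0_{l+2p}$. Since $Y'=Y$ at the end of the block, \eqref{eq:local} applies directly to $\ell_J$. Moreover, the stochastic sums in $x^0$ and in $x^1$ both have mean zero, so only the drift contributes to the mean of $\ell_J$. By~\eqref{eq:local} and (ii), $\|x_i^1-x_i^0\|_2\le C|D|\sqrt\delta\,\Psi$. Hence
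\begin{equation}\label{eq:ell}
\E\big[|\ell_J|^2\,\big|\,\G_l\big]\le C|D|^2\delta^2\Psi^2,\qquad
\big|\E[\ell_J\,|\,\G_l]\big|\le C|D|\,\delta^{3/2}\Psi .
\end{equation}

\emph{Step 3: summation over the blocks.} We stop conditioning. Put $\beta^2=\max_J\E[|D_J|^2\Psi_J^2]$. Since $\|b(z_l)\|_2\le C$, we have $\beta^2\le C\max_J(\E|D_J|^2+\delta\|D_J\|_\infty^2)$.

Let $\tilde z_i=x_i^1$ if $i$ is interior to a block, and $\tilde z_i=z_i$ otherwise. This sequence is adapted to $(\G'_i)$. It follows the recursion of $z'$, except for a jump $-\ell_J$ at the end of each block. So~\eqref{eq:stab} applies in the new frame, with $r_i=-\sum_{J:\,l+2p\le i}\ell_J$.

There are at most $T/\delta$ blocks, and $\ell_J$ is $\G_{l+2p}$-measurable. We subtract from each $\ell_J$ its conditional mean, and use Doob's inequality and~\eqref{eq:ell}. This gives
\[
\Big\|\max_{i\le N}|\tilde z_i-z_i'|\Big\|_2\le C\Big(\sqrt{T/\delta}\;\delta\beta+(T/\delta)\,\delta^{3/2}\beta\Big)\le C\sqrt\delta\,\beta .
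\]
In the interior of a block, $\tilde z_i-z_i$ equals $s(z_l)(Y_i'-Y_i)$ plus the remainder in~\eqref{eq:local}. The square of the largest remainder is at most the sum over all blocks of the squared maxima in~\eqref{eq:local}. Its expectation is therefore at most $C\delta\beta^2$. This proves (iii).
\end{proof}

It remains to apply Lemma~\ref{lem:fine} once and Lemma~\ref{lem:pass} twice at each scale.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the delayed expansion.} For $0\le k\le n$, put $\delta_k=2^k\tau$. Let $H_k$ be the function which is affine between consecutive points of $\delta_k\mathbb Z$ and satisfies $H_k(j\delta_k)=H((j-8)\delta_k)$. Note that $H_n=0$ on $[0,T]$. Let $\chi_{k,j}$ be the hat function with support $[(j-1)\delta_k,(j+1)\delta_k]$ and value $1$ at $j\delta_k$. On $[0,T]$,
\begin{equation}\label{eq:hats}
H_0=\sum_{k=0}^{n-1}\sum_{j=1}^{T/\delta_k}c_{k,j}\,\chi_{k,j},\qquad c_{k,j}=(H_k-H_{k+1})(j\delta_k).
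\end{equation}
Explicitly,
\[
c_{k,j}=\begin{cases}H((j-8)\delta_k)-H((j-16)\delta_k),&j\text{ even},\\
H((j-8)\delta_k)-\frac12H((j-15)\delta_k)-\frac12H((j-17)\delta_k),&j\text{ odd}.\end{cases}
\]
Thus $c_{k,j}$ is $\F_{(j-8)\delta_k}$-measurable, and $c_{k,j}=\int_0^\infty\varphi_{k,j}(t)h(X_t)\,dt$ for a step function $0\le\varphi_{k,j}\le1$ supported in $[(j-17)\delta_k,(j-8)\delta_k]$.

By Lemma~\ref{lem:exp} and~\eqref{eq:h}, each entry of $c_{k,j}$ is sub-Gaussian with variance parameter $C\vep\delta_k$. Hence $\E|c_{k,j}|^2\le C\vep\delta_k$, and we can fix a constant $K\ge1$, independent of $n$, such that $\P(|c_{k,j}|>K\sqrt{\vep n\delta_k})\le C4^{-n}$. Define
\[
D_{k,j}=\delta_k^{-1}c_{k,j}\,\mathbf 1\big\{|c_{k,j}|\le K\sqrt{\vep n\delta_k}\big\}.
\]
Let $\Omega_0$ be the event that all these indicators equal $1$. There are fewer than $2^{n+1}$ of them, so
\begin{equation}\label{eq:D}
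\P(\Omega_0^c)\le C\tau,\qquad\E|D_{k,j}|^2\le C\vep/\delta_k,\qquad|D_{k,j}|^2\le K^2\vep n/\delta_k .
\end{equation}

We now choose $n$. Let $c_*=\min\{1/2,1/(4C_*)\}$ and $K'=(7K/c_*)^2$. If $\vep>T/(2K')$, the right hand side in the theorem is at least a constant times $1+\kappa^2/\alpha^2$. In that case any $B$ works, because $\|\sup_{t\le T}|Z_t-Z_0|\|_2\le C$ and $\|\sup_{t\le T}|\hX_t-\hX_0|\|_2\le C(1+\kappa/\alpha)$. Otherwise, let $n\ge1$ be the largest integer with $n2^n\le T/(K'\vep)$. Then
\begin{equation}\label{eq:n}
K'\vep n\le\tau\le4K'\vep n,\qquad n\le C\log(2+\alpha/\omega^2).
\end{equation}
At most two hats of each level are nonzero at a given time $t$. Therefore
\begin{equation}\label{eq:small}
\sum_{(k,j):\,\chi_{k,j}(t)>0}|D_{k,j}|\le2K\sum_{k\ge0}\sqrt{\vep n/\delta_k}\le7K\sqrt{\vep n/\tau}\le c_* .
\end{equation}

\emph{Step 2: removing the hats.} For $0\le i<2N$, let $Q_i^{(0)}$ be the value on $(t_i,t_{i+1})$ of $\Id+\sum_{k,j}\delta_kD_{k,j}\chi_{k,j}'$, with indices as in~\eqref{eq:hats}. By~\eqref{eq:small}, this matrix lies between $\frac12\Id$ and $\frac32\Id$, and it still does after any terms of the sum are deleted. It is $\F_{t_i\wedge T}$-measurable. By~\eqref{eq:hats}, it satisfies~\eqref{eq:delay} on $\Omega_0$. Lemma~\ref{lem:fine} gives a frame, a noise path $Y^{(0)}$ and a scheme $z^{(0)}$, with
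\begin{equation}\label{eq:first}
\Big\|\max_{i\le N}|\hX_{t_i}-z_i^{(0)}|\Big\|_2\le C\big(\Theta+(1+\omega)\sqrt{n\tau}\big).
\end{equation}

For $k=0,1,\dots,n-1$ in this order, we apply Lemma~\ref{lem:pass} twice with $p=2^k$. The first pass deletes the hats $(k,j)$ with $j$ even, and the second those with $j$ odd. The blocks are the supports of these hats, and $D_J=D_{k,j}$.

We check the assumptions of the lemma. At level $k$ all narrower hats have been deleted, so the schedule is constant on each half block. The block of $(k,j)$ starts at $t_l=(j-1)\delta_k<T$. A remaining hat $(k',j')$ which overlaps it satisfies $k'\ge k$ and $(j'-1)\delta_{k'}\le j\delta_k$. Its coefficient is thus known at time
\[
(j'-8)\delta_{k'}\le(j-7)\delta_k=t_l-6\delta_k .
\]
By property (i), the earlier passes have delayed the filtration by at most $4\sum_{k''<k}\delta_{k''}+2\delta_k\le6\delta_k$. So the current $\G_l$ contains $\F_{t_l-6\delta_k}$, and the measurability assumption holds.

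Let $Y^{(r)}$ and $z^{(r)}$ be the noise path and the scheme after $r$ passes. The last schedule equals $\Id$. Hence $Y^*=Y^{(2n)}$ is a random walk with independent $\mathcal N(0,\tau\Id)$ steps, and it is independent of $X_0$. Put
\[
S=\max_{i\le2N}\sum_{r=1}^{2n}\big|Y_i^{(r)}-Y_i^{(r-1)}\big|.
\]
Property (iii) and~\eqref{eq:D} give
\begin{equation}\label{eq:second}
\Big\|\max_{i\le N}|z_i^{(2n)}-z_i^{(0)}|\Big\|_2\le C\|S\|_2+C\sum_{k<n}\big(\sqrt\vep+\sqrt{\vep n\delta_k}\big)\le C\|S\|_2+Cn\sqrt\vep .
\end{equation}

\emph{Step 3: the bound on $S$.} Let $\mathcal I(i)$ be the set of pairs $(k,j)$ with $\chi_{k,j}(t_i)>0$, and let $J_{k,j}$ be the block of $(k,j)$. Each $Y^{(r)}$ is within $S$ of $Y^*$, so $\osc_JY^{(r)}\le\osc_JY^*+2S$. By (ii) and~\eqref{eq:small},
\[
S\le C_*\max_i\sum_{\mathcal I(i)}|D_{k,j}|\osc_{J_{k,j}}Y^*+2C_*c_*S .
\]
Since $2C_*c_*\le1/2$, the Cauchy--Schwarz inequality gives
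\begin{equation}\label{eq:S}
S\le2C_*\max_iU_i\;\max_i\widetilde U_i,\qquad
U_i^2=\sum_{\mathcal I(i)}\frac{|c_{k,j}|^2}{\delta_k},\qquad
\widetilde U_i^2=\sum_{\mathcal I(i)}\frac{(\osc_{J_{k,j}}Y^*)^2}{\delta_k}.
\end{equation}

Fix $i$, and let $\phi_k=\delta_k^{-1/2}\mathbf 1_{\{|t-t_i|\le18\delta_k\}}$. The scalar product of $\phi_k$ and $\phi_{k'}$ in $L^2(\R)$ is $36\cdot2^{-|k-k'|/2}$. By Schur's test and by duality,
\begin{equation}\label{eq:gram}
\Big\|\sum_k\theta_k\phi_k\Big\|_{L^2(\R)}^2\le C\sum_k\theta_k^2,\qquad
\sum_k\Big(\int\phi_k|\psi|\,dt\Big)^2\le C\|\psi\|_{L^2(\R)}^2 .
\end{equation}

Choose one matrix entry, and let $v$ be the vector formed by that entry of $c_{k,j}/\sqrt{\delta_k}$ for $(k,j)\in\mathcal I(i)$. It has at most $2n$ coordinates. For these pairs, $\varphi_{k,j}/\sqrt{\delta_k}\le\phi_k$. Lemma~\ref{lem:exp} and the first inequality in~\eqref{eq:gram} give $\E e^{\theta\cdot v}\le e^{C_1\vep|\theta|^2}$ for all $\theta$. Averaging over $\theta\sim\mathcal N(0,(4C_1\vep)^{-1}\Id)$ yields $\E\exp(|v|^2/(8C_1\vep))\le2^n$. By H\"older's inequality over the $m^2$ entries,
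\[
\E\exp\big(U_i^2/(C\vep)\big)\le2^n .
\]

Next, $\widetilde U_i$ is a seminorm of the standard Gaussian vector $(\gamma_j^*)$ which defines $Y^*$. Apply the second inequality in~\eqref{eq:gram} to the function $\psi$ equal to $\gamma_j^*/\sqrt\tau$ on $[t_j,t_{j+1})$. This gives $\widetilde U_i^2\le C\sum_j|\gamma^*_j|^2$, so the seminorm is Lipschitz with constant $C$. Also $\E\widetilde U_i^2\le Cn$ by Doob's inequality. Gaussian concentration then gives
\[
\P\big(\widetilde U_i>C\sqrt n+x\big)\le e^{-x^2/C}\qquad\text{for all }x>0.
\]

A union bound over the $2^{n+1}+1$ values of $i$ shows that $\|\max_iU_i\|_4\le C\sqrt{\vep n}$ and $\|\max_i\widetilde U_i\|_4\le C\sqrt n$. By~\eqref{eq:S},
\begin{equation}\label{eq:third}
\|S\|_2\le Cn\sqrt\vep .
\end{equation}

\emph{Step 4: conclusion.} Interpolate $Y^*$ by independent Brownian bridges. This gives a Brownian motion $B$, independent of $X_0$, with $B_{t_i}=Y_i^*$. The sequence $z^{(2n)}$ is the usual Euler scheme for~\eqref{eq:eff} driven by $B$. So $\|\max_{i\le N}|Z_{t_i}-z_i^{(2n)}|\|_2\le C\sqrt\tau$, by the standard strong error estimate for Lipschitz coefficients.

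The largest oscillation of $Z$ over one time step has $L^2$ norm at most $C\sqrt{n\tau}$, and that of $\hX$ is controlled by~\eqref{eq:mod}. Combining these facts with~\eqref{eq:first}, \eqref{eq:second} and~\eqref{eq:third}, and using $\tau\le C\vep n$, we obtain
\[
\Big\|\sup_{t\le T}|\hX_t-Z_t|\Big\|_2\le C\big(\Theta+(1+\omega)\,n\sqrt\vep\big).
\]
The theorem follows from~\eqref{eq:n} and the definitions of $\Theta$ and $\vep$.
\end{proof}

\section{Fast volatility and optimality of the estimate}\label{sec:lower}

\subsection{Setup of the system}

Let $V(x)=\sqrt{1+x^2}$. Let $\varrho:\R\to[1,2]$ be smooth, with $\varrho(0)=1$ and $\varrho(y)=2$ for $|y|\ge1$. For $\alpha\ge2$, consider
\begin{equation}\label{eq:ex}
dX_t^1=-\varrho(X_t^2)V'(X_t^1)\,dt+\sqrt{2\varrho(X_t^2)}\,dW_t^1,\qquad
dX_t^2=-\alpha X_t^2\,dt+\sqrt{2\alpha}\,dW_t^2 .
\end{equation}
The system is reversible with respect to $\mu\propto\exp(-V(x^1)-(x^2)^2/2)$, and we start it from $\mu$. For $\xi(x)=x^1$, the effective coefficients are $b=-\varrho_0V'$ and $\sigma^2=\varrho_0$, where $\varrho_0\in(1,2)$ is the standard Gaussian mean of $\varrho$.

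Assumption \ref{B2} holds with constant $\alpha$, and the other assumptions of Theorem~\ref{thm:main} also hold. We have $\kappa^2\le C\alpha$ and $|g|\le1$, so Corollary~\ref{cor:main}(b) gives $\Err\le C\alpha^{-1}\log^2\alpha$.

\subsection{Main result}

\begin{thm}\label{thm:lower}
Let $T>0$. For the system~\eqref{eq:ex} there is $c>0$ such that, whatever coupling of $X^1$ and $Z$ is chosen for each $\alpha$,
\[
\lim_{\alpha\to\infty}\P\Big(\sup_{t\in[0,T]}|X_t^1-Z_t|\ge c\,\frac{\log\alpha}{\sqrt\alpha}\Big)=1 .
\]
In particular, $\Err$ is exactly of order $\alpha^{-1}\log^2\alpha$.
\end{thm}

The proof is given in Section~\ref{sec:prooflower}. The next two remarks explain the form of Theorem~\ref{thm:main}.

\begin{rem}[The coupling has to be changed]\label{rem:sync}
In~\eqref{eq:ex}, take $B=\widetilde B=W^1$. Then
\[
\sqrt2\int_0^Tg(X_t)\,dW_t^1=X_T^1-Z_T-\int_0^Tf(X_t)\,dt-\int_0^T\big(b(X^1_t)-b(Z_t)\big)\,dt .
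\]
The $L^2$ norm of the left hand side is a positive constant independent of $\alpha$. The integral of $f$ tends to zero in $L^2$ by Lemma~\ref{lem:drift}. Hence $\E\sup_{t\le T}|X_t^1-Z_t|^2$ does not tend to zero.
\end{rem}

\begin{rem}[The tails of $g$ have to be controlled]
One cannot replace $\lambda^2/\alpha$ in~\eqref{eq:old} by $\lambda^2/\alpha^2$, even up to logarithms and for the best coupling, without some information such as the last term of~\eqref{eq:main}. To see this, let $\nu\propto e^{-V}$, let $\chi\neq0$ be smooth and supported in $[0,1]$, and put
\[
\varrho(y)=1+\frac{\chi(y-R)^2}{\int\chi(\cdot-R)^2\,d\nu}.
\]
In~\eqref{eq:ex}, use this $\varrho$, replace $V(x^1)$ by $V(x^1/R')$, and give $X^2$ the drift $-\alpha V'(X^2)$.

The measure $\nu$ satisfies a Poincar\'e inequality, so \ref{B2} holds with a fixed multiple of $\alpha$. We have $\sigma^2=2$. Since the density of $\nu$ varies by a factor of at most $e$ on unit intervals, $\lambda^2\le C\alpha$ uniformly in $R$. For $R'\ge R$ large enough, $\kappa\le1$.

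Fix $\alpha$ and let $R\to\infty$. With probability tending to one, $X^2$ stays below $R$ on $[0,T]$. So $X_T^1-X_0^1$ converges in law to $\mathcal N(0,2T)$, while $Z_T-Z_0$ converges in law to $\mathcal N(0,4T)$. It follows that $\liminf_{R\to\infty}\Err\ge\frac14(2-\sqrt2)^2T$, for every $\alpha$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:prooflower}

We compare the largest increments of the two processes over windows of length about $\alpha^{-1}\log\alpha$. Fix $\varrho_0<\varrho_1<\varrho_2<2$.

Started from $y$, the process $X^2_{t/\alpha}$ equals $ye^{-t}+G_t$, where $G$ is a centred Ornstein--Uhlenbeck process with $G_0=0$ whose law does not depend on $\alpha$ or $y$. Let $p_0\in(0,1)$ be the probability that $G_t\ge1$ for all $t\in[1-\varrho_2/2,1]$. By symmetry of $G$, for every $y$ the event $\int_0^{1/\alpha}\varrho(X_t^2)\,dt\ge\varrho_2/\alpha$ has probability at least $p_0$.

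Define $\gamma>0$ and $c_1>0$ by $4\gamma=1-\varrho_1/\varrho_2$ and $c_1\log(1/p_0)=2\gamma$. Put
\[
k=\lceil c_1\log\alpha\rceil,\qquad\ell=k/\alpha,\qquad N=\lfloor T/\ell\rfloor,\qquad
\Phi(w)=\max_{0\le j<N}\big(w((j+1)\ell)-w(j\ell)\big).
\]
The functional $\Phi$ is $2$-Lipschitz for the uniform norm. The drifts of $X^1$ and $Z$ are bounded by $2$.

The martingale part of each increment of $Z$ has law $\mathcal N(0,2\varrho_0\ell)$. By a union bound,
\[
\P\Big(\Phi(Z)>2\sqrt{\varrho_0\ell\log\alpha}+2\ell\Big)\le N/\alpha\le T/k\longrightarrow0 .
\]

Now consider $X^1$ on one window, conditionally on the past. By the Markov property, the integral of $\varrho(X^2)$ over the window is at least $\varrho_2\ell$ with probability at least $p_0^k\ge p_0\alpha^{-2\gamma}$. Given such a path of $X^2$, the martingale increment of $X^1$ is a centred Gaussian variable with variance at least $2\varrho_2\ell$. It exceeds $2\sqrt{\varrho_1\ell\log\alpha}$ with probability at least $\alpha^{-\varrho_1/\varrho_2-o(1)}=\alpha^{-1+4\gamma-o(1)}$.

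For large $\alpha$, each window therefore produces such an increment with conditional probability at least $\alpha^{-1+\gamma}$. Hence
\[
\P\Big(\Phi(X^1)<2\sqrt{\varrho_1\ell\log\alpha}-2\ell\Big)\le\big(1-\alpha^{-1+\gamma}\big)^N\longrightarrow0 .
\]

Both estimates involve only the marginal laws. So, under any coupling and with probability tending to one,
\[
\sup_{t\le T}|X_t^1-Z_t|\ge\tfrac12\big(\Phi(X^1)-\Phi(Z)\big)\ge\big(\sqrt{\varrho_1}-\sqrt{\varrho_0}\big)\sqrt{c_1}\,\frac{\log\alpha}{\sqrt\alpha}-2\ell .
\]
Since $\ell=O(\alpha^{-1}\log\alpha)$, this proves the theorem. \qed

\end{document}
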